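\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\newtheorem{pro}{Proposition}[section]
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\subjclass[2020]{32S05, 32S65, 14H20}
\keywords{holomorphic foliation, Poincar\'e problem, plane branch, Loewner matrix}

\title[The local Poincar\'e problem by divided differences]
{The local Poincar\'e problem for branches by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cano, Fortuny Ayuso and Rib\'on proved that the multiplicity of a germ of holomorphic
foliation of $({\mathbb C}^2,0)$ is at least the next to last partial multiplicity of any
singular invariant branch. We give a short proof by linear algebra. The multiplicity of the
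foliation bounds the rank of every matrix of contact orders between two disjoint families of
Puiseux roots of the branch, and one such matrix, of the required size, is positive definite.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e problem asks for a bound on the degree of an algebraic curve invariant by a
foliation of the projective plane. The answers of Cerveau and Lins Neto \cite{CL} and of
Carnicer \cite{Car} rest on a study of the singular points, and this leads to a local
question: how large must the multiplicity $\nu_0({\mathcal F})$ of a germ of foliation
${\mathcal F}$ be if it leaves a given branch $\gamma$ invariant?

Camacho, Lins Neto and Sad \cite{CLS} showed that
$\nu_0({\mathcal F})\geq \nu_0(\gamma)-1$ when ${\mathcal F}$ is non-dicritical. This fails
in general, since every cusp $y^p=x^q$ is invariant by a linear vector field. Cano, Fortuny
Ayuso and Rib\'on \cite{CFR} found that a bound survives for all foliations once the last
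characteristic exponent of $\gamma$ is discarded. The purpose of this paper is to give a
simpler proof of their theorem.

Let $\gamma$ have multiplicity $n\geq 2$. In coordinates such that $x=0$ is not tangent to
$\gamma$, take an injective parametrization $(t^n,\sum_{l\geq n}c_l t^l)$ and put
\[
 m_k=\gcd\bigl(\{n\}\cup\{l\leq k : c_l\neq 0\}\bigr),\qquad d_k=n/m_k \qquad (k\geq 0).
\]
Then $d_0=1$, each $d_k$ divides $d_{k+1}$, and $d_k=n$ for large $k$. The distinct values
\[
 1=q_0<q_1<\dots<q_g=n
\]
of the sequence $(d_k)$ are the \emph{partial multiplicities} of $\gamma$, and $g$ is its
\emph{genus}. It is classical that they do not depend on the choice of such coordinates
(see \cite{Wall}). Following \cite{CFR}, we call $\mu(\gamma)=q_{g-1}$ the
\emph{virtual multiplicity}.

\begin{main}[\cite{CFR}]
If a singular branch $\gamma$ of genus $g$ is invariant by a germ of singular holomorphic
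foliation ${\mathcal F}$ of $({\mathbb C}^2,0)$, then
\[
 \nu_0({\mathcal F})\geq \mu(\gamma)=q_{g-1}\geq 2^{g-1}.
\]
\end{main}

The original proof applies Hertling's index formula \cite{Her} to the desingularization of
$\gamma$. Dicritical divisors may contribute negative terms to that formula. These are
compensated by means of Toma's form of the Camacho--Sad argument \cite{CS,Toma} and a study
of the possible configurations of such divisors. The same formula and the same
Camacho--Sad argument underlie the extension to reducible curves by Fortuny Ayuso and
Rib\'on \cite{FR} and the derivation of the bound by Genzmer and Hernandes \cite{GH}.
A proof without blow-ups was given by Cano, Fortuny Ayuso and Rib\'on in \cite{CFR2}. It
follows the Newton polygon of the differential equation through the successive substitutions
of a Puiseux solution, with a separate treatment of the dicritical exponents.

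Our proof uses no desingularization, index theorem, Newton polygon or induction, and it does
not distinguish dicritical from non-dicritical foliations. Its main ingredient is the matrix
of divided differences of the slope $dx/dy$ of ${\mathcal F}$ at the Puiseux roots of
$\gamma$. Up to a holomorphic summand, this slope is a rational function of $y$ of degree
$\nu_0({\mathcal F})$, which bounds the rank. On the other hand, the differential equation
turns the divided differences into logarithmic derivatives, whose residues are the contact
orders of the roots. This gives Proposition \ref{pro:rank}. It then remains to exhibit an
invertible matrix of contact orders of size $\mu(\gamma)$
(Proposition \ref{pro:positive}).

Several of the ideas involved are borrowed. Matrices of divided differences go back to
L\"owner \cite{Low}, and the bound on their rank by the degree of a rational function is
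standard in interpolation theory \cite{AA}. The matrix of Proposition \ref{pro:positive} is
strictly ultrametric in the sense of Mart\'{\i}nez, Michon and San Mart\'{\i}n \cite{MMS},
and our sum of squares is an instance of the decomposition of such matrices by Nabben and
Varga \cite{NV}. Finally, the fact that the roots of $\gamma$ fall into $\mu(\gamma)$
packets of maximal contact, each with at least two elements, is already exploited in
\cite{FR}, in combination with Hertling's formula. We prove everything we need from these
sources.

\section{The rank inequality}

Let ${\mathcal F}$ be defined by the vector field
$X=a\,\partial/\partial x+b\,\partial/\partial y$, where $a,b\in{\mathbb C}\{x,y\}$ are
coprime. Its multiplicity $\nu=\nu_0({\mathcal F})$ is the smaller of the vanishing orders
of $a$ and $b$ at the origin. Let $\gamma$ be an invariant branch of multiplicity $n$.

\begin{defi}
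The coordinates $(x,y)$ are \emph{adapted} if neither axis is tangent to $\gamma$ and
$b(0,y)$ has order $\nu$.
\end{defi}

Adapted coordinates exist. Indeed, the linear forms $\ell$ such that $X(\ell)$ has order
greater than $\nu$ form a proper subspace. So we can choose a linear form $y$ such that
$b=X(y)$ has order $\nu$ and $y=0$ is not tangent to $\gamma$. We then choose a linear form
$x$, independent of $y$, such that the line $x=0$ is neither tangent to $\gamma$ nor
contained in the tangent cone of $b=0$.

We fix adapted coordinates from now on. In the parametrization
$(t^n,\sum_{l\geq n}c_lt^l)$ of $\gamma$ we then have $c_n\neq0$. We work in the field
${\mathbb K}={\mathbb C}((x^{1/n}))$, where $\ord$ denotes the order in $x$ and a prime
denotes $d/dx$.

\begin{defi}
Let $\zeta$ be a primitive $n$-th root of unity. The \emph{roots} of $\gamma$ are the series
\[
 s_i=\sum_{l\geq n}c_l\,\zeta^{il}x^{l/n}\qquad (i\in{\mathbb Z}).
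\]
\end{defi}

For a root $s$ and $F\in{\mathbb C}\{x,y\}$ we abbreviate $F(x,s(x))$ to $F(s)$. Every root
satisfies
\begin{equation}\label{equ:ode}
 a(s)\,s'=b(s),\qquad s'=c_n+(\text{terms of positive order}),
\end{equation}
the first equality being the invariance of $\gamma$. Moreover $b(s)\neq0$, since otherwise
the coprime germs $a$ and $b$ would both vanish on $\gamma$.

\begin{pro}\label{pro:rank}
Let $u_1,\dots,u_N$ and $v_1,\dots,v_N$ be roots of $\gamma$ with $u_i\neq v_j$ for all
$i,j$. Then the matrix $M$ with entries $M_{ij}=\ord(u_i-v_j)$ satisfies
$\rank M\leq\nu_0({\mathcal F})$.
\end{pro}

\begin{proof}
Since $b(0,y)$ has order $\nu$, the Weierstrass preparation theorem gives $b=UP$, where $U$
is a unit and $P\in{\mathbb C}\{x\}[y]$ is a Weierstrass polynomial of degree $\nu$.
Weierstrass division gives $a/U=QP+R$, with $Q\in{\mathbb C}\{x,y\}$ and
$R\in{\mathbb C}\{x\}[y]$ of degree less than $\nu$. Thus $a/b=Q+R/P$, and
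\eqref{equ:ode} yields
\begin{equation}\label{equ:slope}
 \frac{R(s)}{P(s)}=\frac{1}{s'}-Q(s)
\end{equation}
for every root $s$. We compute in two ways the matrix $L$ with entries
\[
 L_{ij}=\frac{1}{u_i-v_j}\left(\frac{R(u_i)}{P(u_i)}-\frac{R(v_j)}{P(v_j)}\right)
 \in{\mathbb K}.
\]

First, the polynomial $R(y)P(z)-R(z)P(y)\in{\mathbb K}[y,z]$ is divisible by $y-z$ and has
degree at most $\nu$ in $y$. Hence it equals $(y-z)\sum_{k=0}^{\nu-1}y^kH_k(z)$ for some
$H_k\in{\mathbb K}[z]$, and
\[
 L_{ij}=\sum_{k=0}^{\nu-1}\frac{u_i^k}{P(u_i)}\cdot\frac{H_k(v_j)}{P(v_j)} .
\]
So $L$ is the product of an $N\times\nu$ and a $\nu\times N$ matrix, and $\rank L\leq\nu$.

Second, Equation \eqref{equ:slope} gives
\[
 -xL_{ij}=\frac{1}{u_i'\,v_j'}\cdot\frac{x\,(u_i-v_j)'}{u_i-v_j}
 +x\,\frac{Q(u_i)-Q(v_j)}{u_i-v_j}.
\]
The last summand has positive order, because $(Q(x,y)-Q(x,z))/(y-z)$ is a power series in
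$x,y,z$. For any non-zero $w\in{\mathbb K}$, the series $xw'/w$ belongs to
${\mathbb C}[[x^{1/n}]]$ and has constant term $\ord w$. In view of \eqref{equ:ode}, the
matrix $-xL$ therefore has entries in ${\mathbb C}[[x^{1/n}]]$, and its value at $x=0$ is
$c_n^{-2}M$. All minors of size $\nu+1$ of $-xL$ vanish, and hence so do those of $M$.
\end{proof}

\section{The local Poincar\'e problem}

Assume now that $\gamma$ is singular, and write $q=\mu(\gamma)=q_{g-1}$. As $q$ is a proper
divisor of $n$, we have $2q\leq n$. We compare the roots $s_1,\dots,s_q$ with the roots
$s_{q+1},\dots,s_{2q}$.

\begin{pro}\label{pro:positive}
The orders $M_{ij}=\ord(s_i-s_{q+j})$, for $1\leq i,j\leq q$, are finite and form a
symmetric positive definite matrix.
\end{pro}

\begin{proof}
Let $i,j\in{\mathbb Z}$ and $k\geq0$. We have $\ord(s_i-s_j)>k/n$ if and only if
$\zeta^{(j-i)l}=1$ for every $l\leq k$ with $c_l\neq0$. Since $\zeta^n=1$, this amounts to
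$\zeta^{(j-i)m_k}=1$, that is, to $d_k\mid j-i$. Consequently
\begin{equation}\label{equ:contact}
 n\ord(s_i-s_j)=\#\{k\geq0 : d_k\mid j-i\}.
\end{equation}

Let $\beta$ be the least index with $d_\beta=n$, so that $d_{\beta-1}=q$, and let
$1\leq i,j\leq q$. If $k\geq\beta$ then $d_k=n$ does not divide $q+j-i$, because
$0<q+j-i<2q\leq n$. If $k<\beta$ then $d_k$ divides $q$. So \eqref{equ:contact} becomes
\[
 nM_{ij}=\#\{0\leq k<\beta : i\equiv j \bmod d_k\},
\]
which is finite and symmetric in $i,j$. For $\lambda\in{\mathbb R}^q$ we obtain
\[
 n\sum_{i,j=1}^q M_{ij}\lambda_i\lambda_j
 =\sum_{k=0}^{\beta-1}\ \sum_{r=1}^{d_k}
 \Biggl(\,\sum_{\substack{1\leq i\leq q\\ i\equiv r \bmod d_k}}\lambda_i\Biggr)^{2}
 \geq\sum_{i=1}^q\lambda_i^2 ,
\]
where the last sum is the contribution of $k=\beta-1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $u_i=s_i$ and $v_j=s_{q+j}$ for $1\leq i,j\leq q$. By Proposition
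\ref{pro:positive}, $u_i\neq v_j$ for all $i,j$ and the matrix $(\ord(u_i-v_j))$ has rank
$q$. Proposition \ref{pro:rank} gives $\nu_0({\mathcal F})\geq q=q_{g-1}$. Finally,
$q_{g-1}\geq2^{g-1}$ because $q_0=1$ and each $q_i$ is a proper divisor of $q_{i+1}$.
\end{proof}

\begin{rem}
As an example, the branch $(t^4,t^4+t^6+t^7)$ has $q=2$ and $\beta=7$. Its matrix is
\[
 M=\frac14\begin{pmatrix}7&6\\6&7\end{pmatrix},
\]
so no foliation of multiplicity $1$ leaves it invariant. Examples showing that the bound
$\mu(\gamma)$ is sharp are constructed in \cite{CFR}.
\end{rem}

\begin{rem}
Convergence plays no role, since the Weierstrass theorems hold in ${\mathbb C}[[x,y]]$. The
proof thus applies unchanged to formal foliations and formal branches. The case of a formal
branch was obtained in \cite{CFR2}.
\end{rem}

\end{document}
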